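\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{#1,#2}}

\begin{document}

\title{A short proof of wall-crossing for Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weil-Petersson volume of the moduli space of conical hyperbolic surfaces is a piecewise polynomial function of the cone angles. Anagnostou, Mullane and Norbury expressed its change across a wall as the integral of a product of two smaller volume polynomials. We give a short proof of their formula. The Weil-Petersson classes on the two sides of the wall are joined by a path of classes whose velocity is a multiple of one boundary divisor. On that divisor, moving along the path opens the two cusps at the node into cone points. The formula is the fundamental theorem of calculus for this path.
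\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Weil-Petersson volume of the moduli space of genus $g$ hyperbolic surfaces with $n$ geodesic boundary components is a polynomial $V^{\mathrm{Mirz}}_{g,n}(L_1,\dots,L_n)$ in the boundary lengths, by work of Mirzakhani \cite{MirSim,MirWei}. A cone point of angle $\theta$ behaves in many respects like a boundary component of length $i\theta$. Surfaces with cone angles $\bth=(\theta_1,\dots,\theta_n)\in[0,2\pi)^n$ form a moduli space $\cm^{\mathrm{hyp}}_{g,n}(i\bth)$, on which Schumacher and Trapani \cite{STr} constructed a Weil-Petersson form. Its volume is $V^{\mathrm{Mirz}}_{g,n}(i\bth)$ for small angles \cite{ANo}, but in general it is only piecewise polynomial. Anagnostou, Mullane and Norbury \cite{AMN} determined how the polynomial changes from one piece to the next. This paper gives a short proof of their result, whose first instance is the following.

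\begin{theorem}[\cite{AMN}]\label{thm:two}
If $g\geq1$, $\theta_1,\theta_2\in(0,2\pi)$ and $\phi=\theta_1+\theta_2-2\pi$ is positive, then
\[
\mathrm{Vol}\big(\cm^{\mathrm{hyp}}_{g,2}(i\theta_1,i\theta_2)\big)-V^{\mathrm{Mirz}}_{g,2}(i\theta_1,i\theta_2)=\int_0^\phi V^{\mathrm{Mirz}}_{g,1}(it)\,t\,dt .
\]
\end{theorem}

For the general statement, give the $j$th point the weight $a_j=1-\theta_j/2\pi$ and put $\bn=\{1,\dots,n\}$. The admissible weights form the region
\[
\cd_{g,n}=\Big\{\ba\in(0,1]^n\ \Big|\ 2g-2+\sum a_j>0\Big\}.
\]
Call $J\subset\bn$ \emph{heavy} if $\sum_{j\in J}a_j>1$ and \emph{light} otherwise. The \emph{walls} $W_J=\{\sum_{j\in J}a_j=1\}$, for $|J|\geq2$, cut $\cd_{g,n}$ into \emph{chambers}, and a chamber is determined by its heavy sets. Each chamber $\cc$ has a volume polynomial $V_{g,\cc}(i\bth)$, an intersection number on one of Hassett's moduli spaces of weighted curves. It is recalled in Definition~\ref{def:vol}.

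Two chambers $\cc$ and $\cc'$ are related by a \emph{simple wall-crossing} at $W_S$ if their closures share a point of $W_S$ which lies on no other wall. We take $\cc$ to be the chamber above the wall, meaning that $S$ is heavy in $\cc$ and light in $\cc'$. Two further chambers are attached to the crossing.
\begin{itemize}
\item The \emph{quotient chamber} $\cc/S\subset\cd_{g,n-|S|+1}$ contains $(\ba_{S^c},1)$ for $\ba\in\cc$.
\item The \emph{minimal chamber} $\cc_1\subset\cd_{0,|S|+1}$ has a distinguished first point, and its other points are labelled by $S$. Its heavy sets are $S$ and the sets containing the distinguished point and at least one other.
\end{itemize}

\begin{theorem}[\cite{AMN}]\label{thm:wc}
Let $\cc$ and $\cc'$ be the chambers above and below a simple wall-crossing at $W_S$, and put $\phi_S=\sum_{j\in S}\theta_j-2\pi(|S|-1)$. Then, as polynomials in $\bth$,
\begin{equation}\label{eq:wc}
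V_{g,\cc'}(i\bth)-V_{g,\cc}(i\bth)=\int_0^{\phi_S}V_{g,\cc/S}(i\bth_{S^c},it)\,V_{0,\cc_1}(it,i\bth_S)\,t\,dt .
\end{equation}
\end{theorem}

Here is the idea of the proof. Let $\Omega$ be the Weil-Petersson class of $\cc$, and let $\delta$ be the class of the divisor on which the points of $S$ lie on a rational tail. Consider the path
\[
\Omega_t=\Omega+\tfrac12t^2\delta .
\]
At $t=\phi_S$ it reaches the pull-back of the Weil-Petersson class of $\cc'$. For every $t$, its restriction to the divisor is the sum of the Weil-Petersson classes of the two sides of the node, each with cone angle $t$ at the node. Since $\frac{d}{dt}e^{\Omega_t}=t\,\delta\,e^{\Omega_t}$, the integrand of \eqref{eq:wc} is the derivative of $\int e^{\Omega_t}$.

The remaining main theorem of \cite{AMN} concerns a cone angle tending to $2\pi$, and we deduce it from Theorem~\ref{thm:wc}. A chamber $\cc\subset\cd_{g,n+1}$ is \emph{flat} in the last coordinate if two conditions hold: it has a point whose first $n$ coordinates lie in $\cd_{g,n}$, and $J\cup\{n+1\}$ is light for every light $J\subset\bn$ with $|J|\geq2$. Write $\cc|_\bn$ for the chamber containing those first $n$ coordinates, and $q(\cc)$ for the set of $j\in\bn$ such that $\{j,n+1\}$ is heavy.

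\begin{theorem}[\cite{AMN}]\label{thm:dil}
If $\cc\subset\cd_{g,n+1}$ is flat in the last coordinate, then
\[
\frac{\partial}{\partial\theta_{n+1}}\bigg|_{\theta_{n+1}=2\pi}V_{g,\cc}(i\bth,i\theta_{n+1})=-2\pi\Big(2g-2+|q(\cc)|+\sum_{j\in\bn\setminus q(\cc)}a_j\Big)V_{g,\cc|_\bn}(i\bth).
\]
\end{theorem}

The plan of working on the moduli space above the wall and restricting to the rational tail divisor comes from \cite{AMN}. There the Weil-Petersson class is written in terms of $\kappa_1$, the $\psi$ classes and collision divisors, and each is pulled back separately. The formula for $\kappa_1$ is derived from its expression in generators of the Picard group, and the one for $\psi$ is taken from Alexeev and Guy \cite{AGu}. The two sides of \eqref{eq:wc} are then expanded into multiple binomial sums and compared coefficient by coefficient. In the present proof the path $\Omega_t$ replaces the expansion and the comparison. The class is also kept as a single square on the universal curve, so the separate pull-back formulae are not needed. No lemma of \cite{AMN} is used.

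Several ingredients have antecedents. The value of $\Omega_t$ at the endpoint, Lemma~\ref{lem:pull} below, is part of \cite[Lemma 2.14]{AMN}, and its counterpart on the Deligne-Mumford space is due to Eberhardt and Turiaci \cite[(1.2)]{ETu}. We prove it by a calculation on the universal curve of the kind used for $\kappa_1$ in \cite[Proposition 2.7]{AMN}; see also \cite{Moo}. The case $t=0$ of Lemma~\ref{lem:res} is the weighted form of the additivity of $\kappa_1$ on the boundary \cite{ACo}. Differentiating a volume along a path of classes is a classical device, familiar from Duistermaat-Heckman theory \cite{DHe}. For cone surfaces, Sauvaget \cite[\S2]{Sau} obtains from flat geometry a differential equation in one cone angle, with terms supported on the boundary. Tan, Wang and Zhang \cite{TWZ} treat arbitrary cone angles by a sum over stable graphs, whose jumps across walls they factor. The argument here does not rely on either work.

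Section~\ref{sec:int} recalls Hassett's spaces and proves the two properties of $\Omega_t$. The theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:calc} evaluates $V_{0,\cc_1}$, which makes \eqref{eq:wc} explicit.

\section{Weighted curves and intersection theory}\label{sec:int}

We work with stacks over $\mathbb{C}$ and with real cohomology, and we use the same symbol for a divisor on a universal curve and its class.

\subsection{Hassett's moduli spaces}\label{sec:hass}

Let $\ba\in\cd_{g,n}$. A connected nodal curve $C$ of genus $g$ with smooth points $p_1,\dots,p_n$ is \emph{$\ba$-stable} if $K_C+\sum a_jp_j$ has positive degree on every irreducible component, and every set of coinciding points is light. As $\ba$ varies in $\cd_{g,n}$, the sign of this degree can change only on a smooth rational component with a single node. If that component carries the points of $J$, the degree is $\sum_{j\in J}a_j-1$. Stability therefore depends only on which sets are heavy, and the weights may be taken to be rational. We use three standard facts.

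\begin{enumerate}
\item[(H1)] \cite[Theorem 2.1]{Has} The $\ba$-stable curves form a smooth, proper, connected Deligne-Mumford stack $\Mbar{g}{\ba}$, which contains $\cm_{g,n}$ as a dense open substack. For $\ba$ in a chamber $\cc$ it is denoted $\Mbar{g}{\cc}$.
\item[(H2)] \cite[Theorem 4.1 and its proof]{Has} Let $\ba,\mathbf{b}\in\cd_{g,n}$ with $b_j\leq a_j$ for all $j$. Successively collapsing the components on which $K_C+\sum b_jp_j$ has non-positive degree defines a birational morphism $\rho:\Mbar{g}{\ba}\to\Mbar{g}{\mathbf{b}}$. The collapse is a morphism $X\to\rho^*X'$, where $X$ and $X'$ are the universal curves. It respects the sections and is an open immersion away from the collapsed components.
\item[(H3)] \cite[\S3.3]{Has}, \cite[\S\S XI.3, XIII.3]{ACG} Near a node the universal curve has equation $xy=\tau$, where $\tau$ is a local coordinate on the base. In particular its total space is smooth. The normal bundle of the locus $\tau=0$ is the tensor product of the tangent lines to the two branches at the node.
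\end{enumerate}

\subsection{The Weil-Petersson class}

Let $f:X\to\Mbar{g}{\cc}$ be the universal curve, with relative canonical class $K$ and sections $D_1,\dots,D_n$. From now on $\bth\in\br^n$ is arbitrary, so the numbers $a_j=1-\theta_j/2\pi$ need not lie in $\cc$.

\begin{definition}\label{def:vol}
Put
\[
L=K+\sum_{j=1}^na_jD_j,\qquad \Omega_\cc(\bth)=2\pi^2f_*(L^2),\qquad V_{g,\cc}(i\bth)=\int_{\Mbar{g}{\cc}}e^{\Omega_\cc(\bth)} .
\]
\end{definition}

These are the polynomials of \cite[Definitions 2.12 and 2.13]{AMN}, where $f_*(L^2)$ is called $\gamma(\ba)$ and is written in expanded form. By \cite{STr,ANo}, $\Omega_\cc(\bth)$ is the class of the Weil-Petersson form when $\ba\in\cc$, and then $V_{g,\cc}(i\bth)$ is the volume of $\cm^{\mathrm{hyp}}_{g,n}(i\bth)$. In the chamber containing $(1,\dots,1)$ the polynomial is $V^{\mathrm{Mirz}}_{g,n}$ \cite{MirWei}. These identifications are needed only to phrase Theorem~\ref{thm:two} in terms of volumes.

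Suppose that one section, say $N=D_n$, is disjoint from the others. This holds whenever $\cc$ has a point with last coordinate $1$. Let $\psi=-f_*(N^2)$ be the class of the cotangent line along $N$. For $\theta_n=0$, adjunction gives $L|_N=(K+N)|_N=0$, and so
\[
\Big(L-\frac{t}{2\pi}N\Big)^2=L^2+\frac{t^2}{4\pi^2}N^2 .
\]
Pushing forward gives the effect of opening a cusp into a cone point of angle $t$:
\begin{equation}\label{eq:cusp}
\Omega_\cc(\theta_1,\dots,\theta_{n-1},t)=\Omega_\cc(\theta_1,\dots,\theta_{n-1},0)-\tfrac12t^2\psi .
\end{equation}

\subsection{The divisor attached to a wall}\label{sec:div}

Fix $\cc$, $\cc'$ and $S$ as in Theorem~\ref{thm:wc}. Choose a rational point $\bw\in W_S$ on their common boundary and on no other wall. Raising one coordinate indexed by $S$ slightly gives a point $\bw^+\in\cc$. Since $\bw$ has the same heavy sets as $\cc'$, we have $\Mbar{g}{\bw}=\Mbar{g}{\cc'}$.

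An \emph{$S$-tail} of a curve in $\Mbar{g}{\cc}$ is a genus $0$ subcurve which is attached at a single node and carries exactly the points of $S$. Cutting at this node gives two curves, which are stable for the weights $(\bw^+_{S^c},1)\in\cc/S$ and $(1,\bw^+_S)\in\cc_1$. Conversely, any two such curves glue to a $\bw^+$-stable curve.

Every curve in $\Mbar{0}{\cc_1}$ is smooth. Otherwise it would have two end components carrying disjoint heavy sets, and $\cc_1$ has no such pair of sets. An $S$-tail is therefore a single $\bp^1$, and a curve has at most one. By (H3), the curves with an $S$-tail form a smooth connected divisor
\begin{equation}\label{eq:delta}
\Delta\cong\Mbar{g}{\cc/S}\times\Mbar{0}{\cc_1},\qquad\text{with}\qquad \delta|_\Delta=-\psi'-\psi''.
\end{equation}
Here $\delta$ is the class of $\Delta$, and $\psi'$, $\psi''$ are the cotangent classes at the two glued points.

On a $\bw^+$-stable curve, $K_C+\sum w_jp_j$ has degree zero on the $S$-tail and positive degree on all other components. Collapsing the tail replaces a node by points of total weight $1$, which leaves the other degrees unchanged. Thus the morphism
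\[
\rho:\Mbar{g}{\cc}\longrightarrow\Mbar{g}{\cc'}
\]
of (H2) collapses the $S$-tails and nothing else.

\subsection{A path of classes}

For $t\in\br$ define
\[
\Omega_t=\Omega_\cc(\bth)+\tfrac12t^2\delta\in H^2(\Mbar{g}{\cc},\br).
\]

\begin{lemma}\label{lem:pull}
$\Omega_{\phi_S}=\rho^*\Omega_{\cc'}(\bth)$.
\end{lemma}

\begin{proof}
Put $u=1-\sum_{j\in S}a_j=\phi_S/2\pi$. The $S$-tails sweep out an irreducible divisor $E\subset X$, which is a $\bp^1$-bundle over $\Delta$. Let $F$ be one of its fibres. By (H3), $f^*\delta$ is the sum of $E$ and a divisor meeting $F$ transversally at the node, so $E\cdot F=-1$. Also $L\cdot F=-1+\sum_{j\in S}a_j=-u$. Integrating over the fibres of $E\to\Delta$ gives
\[
f_*(E^2)=-\delta,\qquad f_*(L\cdot E)=-u\,\delta .
\]

Let $L'$ be the pull-back to $X$ of the class $K+\sum a_jD_j$ on the universal curve of $\Mbar{g}{\cc'}$. The collapse is birational, so the projection formula and base change give $2\pi^2f_*(L'^2)=\rho^*\Omega_{\cc'}(\bth)$. Away from $E$ the collapse identifies the relative canonical bundles and the sections, so $L'-L$ is a multiple of $E$. As $F$ is collapsed, $L'\cdot F=0$, which forces $L'=L-uE$. Hence
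\[
f_*(L'^2)=f_*(L^2)+2u^2\delta-u^2\delta=f_*(L^2)+u^2\delta .
\]
Multiply by $2\pi^2$, and note that $2\pi^2u^2=\frac12\phi_S^2$.
\end{proof}

\begin{lemma}\label{lem:res}
For every $t$, we have $\Omega_t|_\Delta=\Omega_{\cc/S}(\bth_{S^c},t)+\Omega_{\cc_1}(t,\bth_S)$, where the two terms are pulled back from the two factors of $\Delta$.
\end{lemma}

\begin{proof}
Over $\Delta$, the universal curve is the union of the universal curves of the two factors, glued along their distinguished sections. On each piece, $K$ restricts to the relative canonical class plus the distinguished section. So $L$ restricts to the class $L$ of that piece, with weight $1$, that is angle $0$, at the node. The push-forward of $L^2$ is the sum of the contributions of the two pieces. Together with \eqref{eq:delta} this gives
\[
\Omega_t|_\Delta=\Big(\Omega_{\cc/S}(\bth_{S^c},0)-\tfrac12t^2\psi'\Big)+\Big(\Omega_{\cc_1}(0,\bth_S)-\tfrac12t^2\psi''\Big).
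\]
Now apply \eqref{eq:cusp} to each bracket.
\end{proof}

\section{Proofs of the theorems}\label{sec:main}

\subsection{The wall-crossing formula}

\begin{proof}[Proof of Theorem~\ref{thm:wc}]
Consider the polynomial $P(t)=\int_{\Mbar{g}{\cc}}e^{\Omega_t}$. By definition $P(0)=V_{g,\cc}(i\bth)$. Since $\rho$ is birational, Lemma~\ref{lem:pull} gives $P(\phi_S)=V_{g,\cc'}(i\bth)$. Since $\Delta$ is a product, Lemma~\ref{lem:res} gives
\[
\frac{dP}{dt}=t\int_{\Mbar{g}{\cc}}\delta\,e^{\Omega_t}=t\int_\Delta e^{\Omega_t}=t\,V_{g,\cc/S}(i\bth_{S^c},it)\,V_{0,\cc_1}(it,i\bth_S).
\]
Integrate from $0$ to $\phi_S$.
\end{proof}

When $|S|=2$, the space $\Mbar{0}{\cc_1}$ is a point and $V_{0,\cc_1}=1$. Taking $n=2$ and $S=\{1,2\}$ proves Theorem~\ref{thm:two}.

\begin{remark}
Being an identity of polynomials, \eqref{eq:wc} also holds for complex $\bth$. This covers the variant with geodesic boundary noted in \cite{AMN}, in which a boundary component of length $\ell$ has weight $1$ for the choice of chamber and angle $-i\ell$ in the polynomials.
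\end{remark}

\subsection{The dilaton equation}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
Choose $\bw\in\cc$ with $(w_1,\dots,w_n)\in\cd_{g,n}$ and with $w_1,\dots,w_n$ distinct and less than $1$. Let $w_{n+1}$ decrease towards $0$. By flatness, the walls met are exactly the $W_{\{j,n+1\}}$ with $j\in q(\cc)$, and they are met one at a time. Call the final chamber $\cb$.

If $j\in q(\cc)$, then $\{j,k\}$ is heavy for every other $k\in\bn$, since otherwise flatness would make $\{j,k,n+1\}$ light. So the quotient chamber at each crossing is $\cc|_\bn$, with the new point in position $j$. Theorem~\ref{thm:wc} gives
\begin{equation}\label{eq:tolight}
V_{g,\cc}=V_{g,\cb}-\sum_{j\in q(\cc)}\int_0^{\theta_j+\theta_{n+1}-2\pi}V_{g,\cc|_\bn}(i\bth)\big|_{\theta_j=t}\;t\,dt .
\end{equation}

The chamber $\cb$ is obtained from $\cc|_\bn$ by adding a point of arbitrarily small weight. By \cite[Proposition 5.4]{Has}, $\Mbar{g}{\cb}$ is then the total space of the universal curve $f:X\to\Mbar{g}{\cc|_\bn}$, a smooth point of a fibre giving the position of $p_{n+1}$. Over the complement of the nodes in $X$, the universal curve of $\cb$ is the pull-back of $X$ along $f$, and $D_{n+1}$ is the diagonal. Let $L$ be the class on $X$ from Definition~\ref{def:vol}. Squaring the sum of $a_{n+1}D_{n+1}$ and the pull-back of $L$, and pushing forward, we find
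\[
\Omega_\cb(\bth,\theta_{n+1})=f^*\Omega_{\cc|_\bn}(\bth)+4\pi^2a_{n+1}L+O(a_{n+1}^2).
\]
This holds on all of $X$, because $X$ is smooth and the nodes have codimension two. The class $L$ has degree $2g-2+\sum_{j\in\bn}a_j$ on the fibres of $f$, so
\[
V_{g,\cb}=4\pi^2a_{n+1}\Big(2g-2+\sum_{j\in\bn}a_j\Big)V_{g,\cc|_\bn}(i\bth)+O(a_{n+1}^2).
\]
The derivative of \eqref{eq:tolight} at $\theta_{n+1}=2\pi$ is therefore $V_{g,\cc|_\bn}(i\bth)$ multiplied by
\[
-2\pi\Big(2g-2+\sum_{j\in\bn}a_j\Big)-\sum_{j\in q(\cc)}\theta_j .
\]
Substituting $\theta_j=2\pi(1-a_j)$ completes the proof.
\end{proof}

The proof also shows that $V_{g,\cb}$ vanishes at $\theta_{n+1}=2\pi$, so \eqref{eq:tolight} gives the value of $V_{g,\cc}$ there. For Mirzakhani's polynomials, this value and the derivative are the two relations of Do and Norbury \cite{DNo}.

\section{Calculation of the wall-crossing polynomial}\label{sec:calc}

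\subsection{The minimal chamber}

The factor $V_{0,\cc_1}$ in \eqref{eq:wc} was evaluated in \cite[Proposition 4.1]{AMN}. It too can be read off from the universal curve. Put $s=|S|$.

\begin{proposition}\label{prop:min}
$\displaystyle V_{0,\cc_1}(it,i\bth_S)=\frac{1}{(s-2)!}\Big(\frac{\phi_S^2-t^2}{2}\Big)^{s-2}$.
\end{proposition}

\begin{proof}
By \S\ref{sec:div}, every curve in $\Mbar{0}{\cc_1}$ is a $\bp^1$. Placing the distinguished point at infinity leaves $s$ points $x_j\in\mathbb{C}$, not all equal, up to affine transformations. Hence $\Mbar{0}{\cc_1}\cong\bp^{s-2}$, as in \cite[\S6.2]{Has}, and $x_j=x_k$ defines the hyperplane class $h$ for $j\neq k$.

The universal curve is a $\bp^1$-bundle. A class of degree zero on its fibres is pulled back from the base, so the product of two such classes has zero push-forward. Let $N$ be the distinguished section, with cotangent class $\psi$. Applying this observation to $D_j-N$ and $D_k-N$ gives $\psi=h$. The class $L$ has fibre degree $-(t+\phi_S)/2\pi$, so the same observation gives $\Omega_{\cc_1}(-\phi_S,\bth_S)=0$. By \eqref{eq:cusp},
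\[
\Omega_{\cc_1}(t,\bth_S)=\tfrac12(\phi_S^2-t^2)\,h ,
\]
and the result follows from $\int h^{s-2}=1$.
\end{proof}

Theorem~\ref{thm:wc} now takes the explicit form
\[
V_{g,\cc'}(i\bth)-V_{g,\cc}(i\bth)=\frac{1}{(s-2)!}\int_0^{\phi_S}V_{g,\cc/S}(i\bth_{S^c},it)\Big(\frac{\phi_S^2-t^2}{2}\Big)^{s-2}t\,dt .
\]

\subsection{Examples}

If $g=0$ and $|S^c|=2$, then $V_{0,\cc/S}=1$ and the difference is $(\phi_S^2/2)^{s-1}/(s-1)!$. This is $\phi_S^2/2$ for $n=4$ and $\phi_S^4/8$ for $n=5$. If $(g,n)=(1,2)$, then $V^{\mathrm{Mirz}}_{1,1}(it)=(4\pi^2-t^2)/48$ and the difference is $\phi_S^2(8\pi^2-\phi_S^2)/192$. These values agree with those in \cite[\S4]{AMN}.

\end{document}
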